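# High-dimensional log-concave density estimation under general group symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much a symmetry assumption helps in estimating a log-concave density on $\mathbb R^p$. Let $G$ be any compact group of orthogonal transformations, and let $k$ be the dimension of its orbit space. We prove that the minimax squared Hellinger risk over $G$-invariant log-concave densities is of order $n^{-4/5}$ when $k=1$ and $n^{-2/(k+1)}$ when $k\ge2$, up to a logarithmic factor when $k=2$. The constants in the upper bounds depend only on $k$, and not on $p$ or $G$. The invariant maximum likelihood estimator attains these rates up to a logarithmic factor. When the group is completely unknown, a single estimator achieves the same rates with an additional term of order $p^2\log(en)/n$, which is unavoidable apart from the logarithm. The proofs rest on the fact that aligning each observation with a fixed template turns an invariant log-concave distribution on $\mathbb R^p$ into an ordinary log-concave distribution on $\mathbb R^k$.

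## 1 Introduction

Shape constraints have been part of nonparametric density estimation since Grenander (1956), and log-concavity has become a standard choice for multivariate data. The class $\mathcal F_p$ of upper semi-continuous, log-concave densities on $\mathbb R^p$ contains the Gaussian densities and the uniform densities on convex bodies, and it admits a maximum likelihood estimator (MLE) with no tuning parameters (Cule, Samworth and Stewart, 2010). Its weakness is the rate of convergence. For $p\ge2$, the minimax risk under the loss $d_{\mathrm H}^2(f,g):=\int(f^{1/2}-g^{1/2})^2$ is $n^{-2/(p+1)}$ up to a logarithmic factor (Kim and Samworth, 2016; Kur, Dagan and Rakhlin, 2019). Further structure is therefore needed unless $p$ is very small.

Such structure often takes the form of invariance. For instance, the law of a configuration of points may not depend on the orientation of the coordinate frame, and the density of a random matrix may depend only on its singular values. Given a closed subgroup $G$ of the orthogonal group $O(p)$, let $\mathcal F_p^G$ be the set of $f\in\mathcal F_p$ with $f(gx)=f(x)$ for all $g\in G$ and $x\in\mathbb R^p$. Define
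$$
\mathcal R_n(G):=\inf_{\tilde f_n}\sup_{f_0\in\mathcal F_p^G}\mathbb E\,d_{\mathrm H}^2(\tilde f_n,f_0),
$$
where $\tilde f_n$ ranges over density estimators based on $X_1,\ldots,X_n\stackrel{\mathrm{iid}}\sim f_0$.

Our problem is to find the order of $\mathcal R_n(G)$, and to decide which groups remove its dependence on $p$. To our knowledge, only the two extremes have been treated. The trivial group is covered by the results above. For $G=O(p)$, the work of Xu and Samworth (2021) on densities with homothetic level sets gives a bound of order $n^{-4/5}$, uniformly in $p$. For other groups it is natural to pass to the orbit space $\mathbb R^p/G$, but this space is generally curved and singular. It carries no evident analogue of the affine standardisation on which uniform bounds for log-concave densities depend.

We show that the answer is governed by the dimension $k$ of the orbit space. Write $\alpha_k:=\min\{4/5,\,2/(k+1)\}$ and
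$$
r_k(n):=\begin{cases}n^{-\alpha_k}&\text{if }k\ne2,\\ n^{-2/3}\log(en)&\text{if }k=2.\end{cases}
$$
In Section 2, we study the map $T$ that moves a point along its orbit until it is as close as possible to a fixed template. This map takes values in a $k$-dimensional linear space. Although it may distort the metric of the orbit space, it preserves both log-concavity and Hellinger distances between invariant densities.

In Section 3, we suppose that $G$ is known, and prove that
$$
c_G\,n^{-\alpha_k}\le\mathcal R_n(G)\le C_k\,r_k(n)
$$
for every $G$ and $n$. The constant $C_k$ depends only on $k$, and in the main high-dimensional examples so does $c_G$. It follows that a family of groups yields a dimension-free polynomial rate if and only if its orbit spaces have bounded dimension. We also show that the MLE over $\mathcal F_p^G$ exists as soon as $n\ge k+1$, and attains the upper bound up to a logarithmic factor.

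In Section 4, nothing is known about the symmetries of $f_0$, including the affine coordinates in which they act. We construct one estimator whose risk is at most $C_kr_k(n)+Cp^2\log(en)/n$ whenever $f_0$ has a symmetry group with a $k$-dimensional orbit space. This follows from an oracle inequality that also covers approximate symmetry. Proofs and auxiliary results are collected in Sections S1–S4.

Gains from invariance have also been studied without shape constraints. Chen et al. (2023) consider the estimation of divergences, and Tahmasebi and Jegelka (2023) obtain rates governed by the quotient dimension for Sobolev densities on a compact manifold. Christie and Aston (2024) treat Hölder regression, and adapt to an unknown subgroup using a metric on the set of subgroups. The constants in these results depend on the ambient space or the group, and log-concave densities need not satisfy the smoothness conditions. A different restriction on $\mathcal F_p$, that of independent components, was studied by Samworth and Yuan (2012). The closest work is that of Xu and Samworth (2021). The technique of absorbing a Jacobian into a low-dimensional log-concave density, so as to obtain bounds free of $p$, is due to them in the radial case, where the Jacobian is proportional to $r^{p-1}$.

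**Notation.** We write $[n]:=\{1,\ldots,n\}$, $B_d$ for the closed unit ball in $\mathbb R^d$ and $\lambda_d$ for Lebesgue measure. The mean and covariance matrix of a density $f$ are $\mu_f$ and $\Sigma_f$, and $\mathcal F_d^{0,I}:=\{f\in\mathcal F_d:\mu_f=0,\ \Sigma_f=I\}$. The smallest number of Hellinger balls of radius $\epsilon$, centred at densities, that cover a class $\mathcal A$ is $N(\epsilon,\mathcal A)$. Positive constants $c,C$ are universal, while $c_k,C_k$ depend only on $k$; their values may change between occurrences. The relations $\lesssim$ and $\lesssim_k$ hide such constants.

## 2 Orbit spaces, invariant log-concave densities and maximum likelihood

### 2.1 Orbit spaces

Throughout, $G$ is a closed subgroup of $O(p)$. Its Lie algebra $\mathfrak g$ consists of skew-symmetric matrices. The orbit $Gx$ is a compact submanifold of $\mathbb R^p$, with tangent space $\mathfrak gx$ and normal space $H_x:=(\mathfrak gx)^\perp$ at $x$. We write $G_x:=\{g\in G:gx=x\}$ and $d_G(x,y):=\min_{g\in G}\|gx-y\|$.

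**Definition.** The *cohomogeneity* of $G$ is $k(G):=p-\max_x\dim(\mathfrak gx)\in[p]$.

This is the dimension of $\mathbb R^p/G$, and it depends only on the identity component of $G$. We use the principal orbit theorem (Bredon, 1972, Chapter IV, Section 3) in the following form. There is a dense open subset of $\mathbb R^p\setminus\{0\}$, closed under positive scaling, whose elements are called *principal*. The stabilisers of principal points are conjugate in $G$. If $u$ is principal, then $\dim H_u=k(G)$ and $G_u$ fixes every point of $H_u$.

Finite groups have $k(G)=p$. In the following examples, $k=k(G)$ can remain fixed as $p$ grows.

(a) $G=O(p_1)\times\cdots\times O(p_k)$, acting on $k$ blocks of coordinates.

(b) $G=O(m)$, acting on $m\times\ell$ matrices by left multiplication, where $m\ge\ell$. This describes $\ell$ points in $\mathbb R^m$ with no preferred orientation, and $k=\ell(\ell+1)/2$.

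(c) $G=O(m)\times O(\ell)$, acting on the same matrices from both sides. Here $k=\ell$.

### 2.2 Alignment of invariant log-concave densities

Fix a principal point $u$, called the *template*, and write $k:=k(G)$ and $H:=H_u$. We identify $H$ isometrically with $\mathbb R^k$. Let
$$
D:=\{y\in\mathbb R^p:\langle y,u\rangle\ge\langle y,gu\rangle\text{ for all }g\in G\}=\{y:\|y-u\|=d_G(y,u)\}.
$$
Let $\Pi$ be the orthogonal projection onto $\mathfrak gu$. For $y\in H$, define a linear map $S_y$ on $\mathfrak gu$ by $S_y(\xi u):=\Pi\xi y$ for $\xi\in\mathfrak g$. This is well defined: if $\xi u=0$, then $e^{t\xi}\in G_u$ fixes $y$ for every $t$, so $\xi y=0$. Finally, set
$$
J(y):=\mathrm{vol}_{p-k}(Gu)\,\det(S_y)\,\mathbf 1_D(y),\qquad y\in H.
$$
When $k=p$, the volume is a cardinality and the determinant equals 1.

**Theorem 1.**

*(i) The set $D$ is a closed convex cone in $H$, and its interior $D^\circ$ in $H$ contains $u$. Every orbit meets $D$, and an orbit that meets $D^\circ$ meets $D$ exactly once.*

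*(ii) The function $J$ is upper semi-continuous and log-concave on $H$, and positive on $D^\circ$.*

*(iii) The set $GD^\circ$ is open and its complement is Lebesgue null. The map $T$ that sends $x\in GD^\circ$ to the point of $Gx\cap D$ is continuous. For every $G$-invariant Borel function $F\ge0$,*
$$
\int_{\mathbb R^p}F(x)\,dx=\int_HF(y)J(y)\,dy.\tag{1}
$$

We put $T:=0$ off $GD^\circ$, and call $T$ the *alignment map*. It is $G$-invariant and positively homogeneous.

**Corollary 2.** *If $X$ has a $G$-invariant density $f$, then $T(X)$ has density $h_f:=fJ$ on $H$. The map $f\mapsto h_f$ preserves Hellinger distances, and every density supported on $D$ is almost everywhere of this form. If $f\in\mathcal F_p^G$, then $h_f\in\mathcal F_k$.*

With the natural templates, and up to a null set, $T(x)$ is the vector of block norms in (a), the matrix $(x^\top x)^{1/2}$ in (b), and the vector of ordered singular values in (c). The choice of maximal invariant matters. In (b), the Gram matrix $X^\top X$ need not have a log-concave law, as the case $\ell=1$, $f(x)\propto e^{-\|x\|}$ shows.

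**Remark.** The geometric ingredients of Theorem 1 are classical. The set $D$ is a Voronoi cell of an orbit; see Qaddura (2024) for a study of these cells for compact groups. Formula (1) is an integration formula over a cross-section (Wijsman, 1990), and $\det S_y$ is the Jacobian in Weyl's tube formula. In gauge theory, minimising a norm over an orbit similarly leads to a convex region on which the Faddeev–Popov operator is non-negative (e.g. Dell'Antonio and Zwanziger, 1991). We give a full proof of the form that we need.

### 2.3 The invariant maximum likelihood estimator

Let $\mathbb P_n^G$ be the empirical distribution of $X_1,\ldots,X_n$, averaged over $G$ with respect to Haar measure.

**Proposition 3.** *Let $X_1,\ldots,X_n\stackrel{\mathrm{iid}}\sim f_0\in\mathcal F_p^G$, where $n\ge k(G)+1$. Almost surely, $\sum_i\log f(X_i)$ has a unique maximiser $\hat f_n$ over $\mathcal F_p^G$. It is also the unique maximiser of $\int\log f\,d\mathbb P_n^G$ over $\mathcal F_p$.*

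Thus $\hat f_n$ is the ordinary log-concave MLE after full data augmentation.

## 3 Risk bounds when $G$ is known

In this section, $k:=k(G)$.

### 3.1 Upper bounds

Among all groups of cohomogeneity $k$, in all dimensions, the hardest case is the trivial group $\{I_k\}$ acting on $\mathbb R^k$.

**Theorem 4.** *For every $n$, we have $\mathcal R_n(G)\le\mathcal R_n(\{I_k\})\le C_kr_k(n)$.*

The MLE loses at most a logarithmic factor.

**Theorem 5.** *In the setting of Proposition 3,*
$$
\mathbb E\,d_{\mathrm H}^2(\hat f_n,f_0)\le C_k\bar r_k(n),\qquad\text{where}\quad \bar r_k(n):=\begin{cases}n^{-4/5}&\text{if }k=1,\\ n^{-2/(k+1)}\log(en)&\text{if }k\ge2.\end{cases}
$$

**Remark.** The density $\hat f_nJ$ need not be the ordinary MLE of the aligned data, so the known risk bounds do not apply to it directly. We instead show in Lemma S2 that the bound holds for any estimator in $\mathcal F_k$ whose likelihood is at least that of the truth. That lemma also covers the simpler procedure of computing the ordinary MLE $\hat h$ of $T(X_1),\ldots,T(X_n)$ and reporting $(\hat h/J)\circ T$, although this estimate need not be log-concave.

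### 3.2 Lower bounds

Our lower bound is expressed through a small-ball constant. For $Z\sim N_p(0,I)$, let
$$
\kappa(G):=1\vee\sup_{x\in\mathbb R^p,\ s>0}s^{-k}\,\mathbb P\{d_G(Z,x)\le s\}.
$$

**Theorem 6.** *For every $n$,*
$$
\mathcal R_n(G)\ge\max\bigl\{c\,n^{-4/5},\ c_k\{\kappa(G)n\}^{-2/(k+1)}\bigr\}.
$$

**Proposition 7.** *We have $\kappa(G)<\infty$ for every $G$. If $G$ is finite, then $\kappa(G)\le|G|$. In examples (a), (b) and (c), $\kappa(G)\le C_k$.*

So, up to a constant depending on $p$, a finite group can at best multiply the effective sample size by its order. Theorems 4 and 6 and Proposition 7 immediately give the following.

**Corollary 8.** *For every $G$ there exists $c_G>0$ such that $c_Gn^{-\alpha_k}\le\mathcal R_n(G)\le C_kr_k(n)$ for all $n$. In examples (a), (b) and (c), $c_G$ may be chosen to depend only on $k$. For a family $\mathcal G$ of groups acting in arbitrary dimensions, $\sup_{G\in\mathcal G}\mathcal R_n(G)=O(n^{-\alpha})$ for some $\alpha>0$ if and only if $\sup_{G\in\mathcal G}k(G)<\infty$.*

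**Remark.** The order in $n$ is exact unless $k=2$. The gap left in that case is the one in the bounds of Kim and Samworth (2016) for $\mathcal F_2$. By Theorem 4, any improvement of their upper bound carries over to all groups with $k=2$.

## 4 Risk bounds when $G$ is unknown

Let $X\sim f\in\mathcal F_p$. An affine map that preserves the law of $X$ also preserves its mean and covariance, so it acts orthogonally on $\Sigma_f^{-1/2}(X-\mu_f)$. We define $k(f)$ to be the smallest cohomogeneity of a closed subgroup of $O(p)$ under which the density of this standardised vector is invariant.

The number $k(f)$ is affine invariant, and equals 1 for elliptically symmetric densities. If $f\in\mathcal F_p^G$, then $G$ fixes $\mu_f$ and commutes with $\Sigma_f$, so $k(f)\le k(G)$.

**Theorem 9.** *For every $n$ and $p$ there exists an estimator $\tilde f_n$ such that, for all $f_0\in\mathcal F_p$,*
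$$
\mathbb E\,d_{\mathrm H}^2(\tilde f_n,f_0)\le\inf_{f\in\mathcal F_p}\bigl\{C\,d_{\mathrm H}^2(f_0,f)+C_{k(f)}\,r_{k(f)}(n)\bigr\}+\frac{Cp^2\log(en)}n.
$$

In particular, not knowing the group has no effect on the rate when $p^2\log(en)\le nr_k(n)$. Both estimation terms are necessary, up to logarithmic factors.

**Proposition 10.** *For every $n$ and every $k\in[p]$,*
$$
\inf_{\tilde f_n}\ \sup_{f_0\in\mathcal F_p:\,k(f_0)\le k}\mathbb E\,d_{\mathrm H}^2(\tilde f_n,f_0)\ge c_kn^{-\alpha_k}+c\Bigl(1\wedge\frac{p^2}n\Bigr).
$$

The main step towards Theorem 9 is an entropy bound that holds for all symmetry groups at once. Let
$$
\mathcal S_{p,k}:=\{f\in\mathcal F_p:k(f)\le k,\ \|\mu_f\|\le3,\ I/3\preceq\Sigma_f\preceq3I\}.
$$
Write $\Psi_1(\epsilon):=\epsilon^{-1/2}$, $\Psi_2(\epsilon):=\epsilon^{-1}\log^{3/2}(e/\epsilon)$, and $\Psi_k(\epsilon):=\epsilon^{-(k-1)}$ for $k\ge3$.

**Theorem 11.** *For $k\in[p]$ and $\epsilon\in(0,1]$,*
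$$
\log N(\epsilon,\mathcal S_{p,k})\le C_k\Psi_k(\epsilon)+Cp^2\log(ep/\epsilon).
$$

One difficulty is that $O(p)$ has infinitely many conjugacy classes of closed connected subgroups when $p\ge4$. Lemma S7 shows that each is almost dense in a group from an explicitly bounded list.

**Remark.** The estimator in Theorem 9 selects from a large finite family, and we make no claim that it is computationally efficient. We have not determined whether the logarithm in the last term of its risk bound can be removed.

## S1 Proofs from Section 2

**Proof of Theorem 1.** (i) The set $D$ is an intersection of closed half-spaces through the origin, so it is a closed convex cone. If $y\in D$ and $\xi\in\mathfrak g$, then $t\mapsto\langle y,e^{t\xi}u\rangle$ is maximal at $t=0$. Since $\xi$ is skew-symmetric, the first and second order conditions are
$$
\langle y,\xi u\rangle=0\qquad\text{and}\qquad\langle\xi y,\xi u\rangle\ge0.\tag{2}
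$$
The first gives $D\subseteq H$, and in particular $u\in H$. By the tubular neighbourhood theorem, $u$ is the nearest point of $Gu$ to $u+v$ for all small $v\in H$. Hence $u\in D^\circ$. A point of $Gx$ nearest to $u$ belongs to $D$, so every orbit meets $D$.

Now suppose that $y\in D^\circ$ and $gy\in D$. Then $\langle gy,u\rangle\ge\langle gy,gu\rangle=\langle y,u\rangle$. The linear function $z\mapsto\langle z,u-g^{-1}u\rangle$ is therefore non-positive at $y$. It is non-negative on $D$, so it vanishes on $H$. Taking $z=u$ gives $g^{-1}u=u$. We have shown that
$$
y\in D^\circ,\ gy\in D\quad\Longrightarrow\quad g\in G_u,\ \text{and hence }gy=y.\tag{3}
$$

(ii) The map $y\mapsto S_y$ is linear, and $S_u=I$. For $y\in H$ and $\xi,\zeta\in\mathfrak g$,
$$
\langle\xi y,\zeta u\rangle-\langle\zeta y,\xi u\rangle=\langle y,(\zeta\xi-\xi\zeta)u\rangle=0,
$$
because $\zeta\xi-\xi\zeta\in\mathfrak g$. Thus $S_y$ is symmetric. By (2), it is positive semidefinite for $y\in D$. The determinant is continuous and log-concave on positive semidefinite matrices, so $J$ is upper semi-continuous and log-concave. If $y\in D^\circ$, then $y-tu\in D$ for some $t>0$, and $S_y=S_{y-tu}+tI$ is positive definite.

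(iii) Let $M:=Gu$. Since $G_u$ fixes $H$ pointwise, $\Phi(gu,y):=gy$ defines a smooth map from the $p$-dimensional manifold $M\times H$ to $\mathbb R^p$. Its differential at $(u,y)$ sends $(\xi u,z)$ to $\xi y+z$. With respect to $\mathbb R^p=\mathfrak gu\oplus H$, this is block triangular, with diagonal blocks $S_y$ and $I$. Also $\Phi(gv,y)=g\Phi(v,y)$ and $G$ acts isometrically. Hence the absolute Jacobian at every $(v,y)$ is $|\det S_y|$.

By (3) and (ii), $\Phi$ is a diffeomorphism from $M\times D^\circ$ onto the open set $GD^\circ$, and $T$ is the second component of its inverse. The complement of $GD^\circ$ is contained in the image under $\Phi$ of the null set $M\times(D\setminus D^\circ)$, so it is null. The change of variables formula now gives (1). $\square$

**Proof of Corollary 2.** Apply (1) to $f\cdot(\mathbf 1_A\circ T)$ for Borel sets $A\subseteq H$, and to $(f_1^{1/2}-f_2^{1/2})^2$ for invariant densities $f_1,f_2$. This gives the density of $T(X)$ and the preservation of distances. A density $h$ supported on $D$ arises from the function equal to $(h/J)\circ T$ on $GD^\circ$ and zero elsewhere. The last claim follows from Theorem 1(ii), since the restriction of $f$ to $H$ is upper semi-continuous and log-concave. $\square$

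**Proof of Proposition 3.** Almost surely, the points $T(X_i)$ lie in the compact support of $\mathbb P_n^G$ and, by Corollary 2, have affine hull $H$. The affine hull of this support is $G$-invariant, so it contains $GH=\mathbb R^p$.

For a distribution $P$ that has a finite mean and is not supported on a hyperplane, $\int\log f\,dP$ has a unique maximiser over $\mathcal F_p$ (Dümbgen, Samworth and Schuhmacher, 2011, Theorem 2.2). Let $\hat f_n$ be this maximiser for $P=\mathbb P_n^G$. For $g\in G$, the density $\hat f_n\circ g$ is also a maximiser, so $\hat f_n\in\mathcal F_p^G$. On $\mathcal F_p^G$, the objective equals $n^{-1}\sum_i\log f(X_i)$. $\square$

## S2 Proofs from Section 3

**Proof of Theorem 4.** Let $\tilde h$ be any density estimator on $\mathbb R^k$, applied to $T(X_1),\ldots,T(X_n)$. These observations have density $h_0:=f_0J\in\mathcal F_k$. Replace $\tilde h$ by its normalised restriction to $D$, or by a fixed density on $D$ if $\int_D\tilde h=0$. This does not decrease $\int(\tilde hh_0)^{1/2}$, so it does not increase the loss. By Corollary 2, $(\tilde h/J)\circ T$ estimates $f_0$ with the same loss. This proves the first inequality.

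The second follows by taking $p=k$ and $f=f_0$ in Theorem 9, since $r_j(n)\lesssim r_k(n)$ for $j\le k$. The proof of Theorem 9 does not use the present result. $\square$

**Proof of Theorem 5.** Let $Y_i:=T(X_i)$, $h_0:=f_0J$ and $\hat h:=\hat f_nJ$. By Corollary 2, both densities belong to $\mathcal F_k$, the $Y_i$ have density $h_0$, and $d_{\mathrm H}(\hat h,h_0)=d_{\mathrm H}(\hat f_n,f_0)$. Almost surely,
$$
\prod_{i=1}^n\frac{\hat h(Y_i)}{h_0(Y_i)}=\prod_{i=1}^n\frac{\hat f_n(X_i)}{f_0(X_i)}\ge1.
$$
The result follows from Lemma S2. $\square$

**Proof of Theorem 6.** Let $\chi_p$ be the density of $\|Z\|$. Stirling's formula gives $\chi_p(p^{1/2})\to\pi^{-1/2}$. Moreover, $(\log\chi_p)'(t)=(p-1)/t-t\in[-2,0]$ for $t\in[p^{1/2},p^{1/2}+1]$. Hence
$$
c\le\chi_p\le C\quad\text{on }[p^{1/2},p^{1/2}+1].\tag{4}
$$
We apply Lemma S3 twice, using its notation.

*The first bound.* Fix a non-zero $C^2$ function $\beta:\mathbb R\to[0,1/2]$ that vanishes outside $(0,1)$ and satisfies $|\beta''|\le1$. Let $q$ be the $N_p(0,I)$ density. For $m\in\mathbb N$ and $j\in[m]$, set $\delta:=1/m$, $t_j:=p^{1/2}+(j-1)\delta$ and $A_j:=\{x:t_j\le\|x\|<t_j+\delta\}$. On $A_j$, let
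$$
\rho(x):=\exp\bigl\{-\delta^2\beta\bigl((\|x\|-t_j)/\delta\bigr)\bigr\}\ge1/2.
$$
Each $f_\omega$ is proportional to $e^{-V(\|x\|)}$ for some $V$ with $V''\ge0$ and $V'(0)=0$. It therefore belongs to $\mathcal F_p^{O(p)}\subseteq\mathcal F_p^G$. By (4), $b_j\lesssim\delta^5$ and, since $\beta$ is not constant on $[0,1]$,
$$
a_j\gtrsim\delta\inf_{s\in\mathbb R}\int_0^1\bigl(s-e^{-\delta^2\beta(t)/2}\bigr)^2dt\gtrsim\delta^5.
$$
With $m=\lceil Cn^{1/5}\rceil$ for a large enough $C$, Lemma S3 yields $\mathcal R_n(G)\gtrsim\delta^4\gtrsim n^{-4/5}$.

*The second bound.* We adapt the classical construction that removes caps from a ball (e.g. Kim and Samworth, 2016), removing whole orbits of caps. For a unit vector $v$, write $\sigma(v,s):=\mathbb P\{d_G(Z/\|Z\|,v)\le s\}$. If $d_G(Z/\|Z\|,v)\le s$ and $p^{1/2}\le\|Z\|\le p^{1/2}(1+s)$, then $d_G(Z,p^{1/2}v)\le2sp^{1/2}$. The norm and direction of $Z$ are independent, so (4) gives
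$$
\sigma(v,s)\le C_k\,\kappa(G)\,(sp^{1/2})^{k-1}\qquad\text{for }0<s\le p^{-1/2}.\tag{5}
$$

Let $q$ be the uniform density on $B_p$. Take $\epsilon\in(0,1/2]$ and $\delta:=\epsilon p^{-1/2}$, and define
$$
A(v):=\Bigl\{x\in B_p:\max_{g\in G}\langle x,gv\rangle>1-\delta^2\Bigr\}.
$$
Write $x=tw$ with $t\in[0,1]$ and $\|w\|=1$. If $x\in A(v)$, then $t>1-\delta^2$ and $d_G(w,v)\le2\delta$. Conversely, if $t>1-\delta^2/2$ and $d_G(w,v)\le\delta$, then $x\in A(v)$. Since $ps/2\le1-(1-s)^p\le ps$ for $0\le s\le1/p$, we obtain from (5) that
$$
\frac{\epsilon^2}4\sigma(v,\delta)\le\int_{A(v)}q\le\epsilon^2\sigma(v,2\delta)\le C_k\kappa(G)\epsilon^{k+1}.\tag{6}
$$

Let $\mathcal N$ be a maximal set of principal unit vectors whose pairwise $d_G$-distances exceed $\delta$. It is finite. Principal points are dense, so every unit vector is within $d_G$-distance $\delta$ of $\mathcal N$. Thus $\sum_{v\in\mathcal N}\sigma(v,\delta)\ge1$.

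Join $v,v'\in\mathcal N$ by an edge when $d_G(v,v')\le4\delta$. Apply Theorem 1(i) with template $v$. It shows that $v$ and its neighbours have orbit representatives in the $k$-dimensional space $H_v$, all within Euclidean distance $4\delta$ of $v$. These representatives are $\delta$-separated, so there are at most $9^k$ of them by volume comparison. The graph can therefore be properly coloured with $9^k$ colours, and some colour class $\{v_1,\ldots,v_m\}$ satisfies $\sum_j\sigma(v_j,\delta)\ge9^{-k}$.

The sets $A_j:=A(v_j)$ are disjoint, and their union has $q$-probability at most $\epsilon^2\le1/4$. Take $\rho:=0$. Then each $f_\omega$ is uniform on the intersection of $B_p$ with a $G$-invariant family of closed half-spaces, so $f_\omega\in\mathcal F_p^G$. Also $4a_j=b_j=\int_{A_j}q$. By (6), Lemma S3 applies with $\epsilon=c_k\{\kappa(G)n\}^{-1/(k+1)}$ for a small enough $c_k$, and gives $\mathcal R_n(G)\ge9^{-k}\epsilon^2/128$. $\square$

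**Proof of Proposition 7.** Let $u$ be principal. Give $G$ the bi-invariant metric induced by the Frobenius inner product, and $G/G_u$ the quotient metric. Let $\mathfrak m$ be the orthogonal complement in $\mathfrak g$ of the Lie algebra of $G_u$. The map $L_y:\mathfrak m\to\mathfrak gu$ given by $L_y\xi:=\Pi\xi y$ has operator norm at most $\|y\|$. We have $L_y=S_yL_u$ and $\mathrm{vol}_{p-k}(Gu)=\mathrm{vol}(G/G_u)|\det L_u|$. Hence
$$
J(y)\le\mathrm{vol}(G/G_u)\,|\det L_y|\le\mathrm{vol}(G/G_u)\,\|y\|^{p-k}.
$$
Since $d_G(y,u)=\|y-u\|$ on $D$, formula (1) gives
$$
\mathbb P\{d_G(Z,u)\le s\}\le s^k\lambda_k(B_k)\,\mathrm{vol}(G/G_u)\sup_{t\ge0}t^{p-k}e^{-t^2/2}.
$$
Principal stabilisers are conjugate, so the right-hand side does not depend on $u$. The bound extends to all centres by density and the triangle inequality. Thus $\kappa(G)<\infty$.

For finite $G$, a union bound gives $\mathbb P\{d_G(Z,x)\le s\}\le|G|(2\pi)^{-p/2}(2s)^p\le|G|s^p$.

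In the three examples, the formulae for $T$ after Corollary 2 define invariant maps that are $2^{1/2}$-Lipschitz (Araki and Yamagami, 1981, for (b); Mirsky, 1960, for (c)). It therefore suffices to bound the density of $T(Z)$ by $C_k$. By Corollary 2 and Lemma S1(i), this holds if the smallest eigenvalue of $\mathrm{Cov}\,T(Z)$ is at least $c_k$.

In (b) and (c), fix $\ell$. The covariance is non-singular for each $m$. As $m\to\infty$, the central limit theorem and the delta method show that $(Z^\top Z)^{1/2}-m^{1/2}I$ converges in distribution to a Gaussian matrix with a density on the symmetric matrices. Its ordered eigenvalues likewise converge to a law with a density. Variances are lower semi-continuous under weak convergence, so compactness of the unit sphere gives the required bound uniformly in $m$. Example (a) follows from the case $\ell=1$ by independence of the blocks. $\square$

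## S3 Proofs from Section 4

**Proof of Theorem 9.** We use the following selection result of Birgé (2006, Section 9). Given finitely many densities $g_j$ and weights $\Delta_j\ge1$ with $\sum_je^{-\Delta_j}\le1$, there is an estimator $\tilde g$ based on $m$ independent observations such that, whatever their common density $g_0$,
$$
\mathbb E\,d_{\mathrm H}^2(\tilde g,g_0)\le C\min_j\bigl\{d_{\mathrm H}^2(g_0,g_j)+\Delta_j/m\bigr\}.\tag{7}
$$

Since $d_{\mathrm H}^2\le2$, we may assume that $n\ge4p^2$. For $k\in[p]$, let $\epsilon_k^2:=1\wedge r_k(n)$, and let $\mathcal N_k$ be a smallest $\epsilon_k$-net of $\mathcal S_{p,k}$. Give each of its elements the weight $1+\log p+\log|\mathcal N_k|$. We have $\epsilon_k\ge n^{-1/2}$ and $\Psi_k(\epsilon_k)\lesssim nr_k(n)$. By Theorem 11, this weight is at most
$$
C_knr_k(n)+Cp^2\log(en).\tag{8}
$$

Let $\hat\mu$ and $\hat\Sigma$ be the mean and covariance of the empirical distribution of the first $n_1:=\lfloor n/2\rfloor$ observations. Apply the map $L(x):=\hat\Sigma^{-1/2}(x-\hat\mu)$ to the remaining observations, and use the estimator in (7) with the family $\bigcup_k\mathcal N_k$. Let $\tilde f_n$ be the image of the result under $L^{-1}$.

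Write $\mu_0:=\mu_{f_0}$, $\Sigma_0:=\Sigma_{f_0}$ and $W_i:=\Sigma_0^{-1/2}(X_i-\mu_0)$. Lemma S1(iii) gives $\mathbb E\|W_1\|^4\lesssim p^2$. By Markov's inequality, the event
$$
\Omega:=\Bigl\{\Bigl\|\frac1{n_1}\sum_{i=1}^{n_1}W_i\Bigr\|\le\frac14,\ \ \Bigl\|\frac1{n_1}\sum_{i=1}^{n_1}W_iW_i^\top-I\Bigr\|_{\mathrm F}\le\frac14\Bigr\}
$$
satisfies $\mathbb P(\Omega^c)\lesssim p^2/n$. On $\Omega$, we have $\frac23\Sigma_0\preceq\hat\Sigma\preceq\frac43\Sigma_0$.

Fix $f\in\mathcal F_p$. The required bound is trivial if $d_{\mathrm H}(f,f_0)$ exceeds a universal constant. By Lemma S1(iii), we may therefore assume that $\|\Sigma_0^{-1/2}(\mu_f-\mu_0)\|\le1$ and $\Sigma_0/2\preceq\Sigma_f\preceq2\Sigma_0$. On $\Omega$, the image of $f$ under $L$ then belongs to $\mathcal S_{p,k(f)}$. Hence some element of $\mathcal N_{k(f)}$ is within distance $d_{\mathrm H}(f,f_0)+\epsilon_{k(f)}$ of the image of $f_0$. Apply (7) and (8) conditionally on the first $n_1$ observations, and bound the loss by 2 on $\Omega^c$. $\square$

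**Proof of Proposition 10.** The first term follows from Corollary 8, applied to example (a) with $k$ blocks. Every Gaussian density has $k(f)=1$, and the minimax expected total variation loss over Gaussian densities on $\mathbb R^p$ is at least $c(1\wedge p/n^{1/2})$ (Devroye, Mehrabian and Reddad, 2020). The Hellinger distance dominates total variation, so Jensen's inequality gives the second term. $\square$

**Proof of Theorem 11.** It suffices to prove the bound for $N(6\epsilon,\mathcal S_{p,k})$. Take $R$ and $\delta$ from Lemma S5 with $d=p$, and the family $\mathcal G_\delta$ from Lemma S7. For $G'\in\mathcal G_\delta$, let $\mathcal A_{G'}$ consist of those $f\in\mathcal F_p^{0,I}$ that are invariant under some $\delta$-dense subgroup of $G'$. Enlarging a group cannot increase its cohomogeneity. So, in the notation of Lemma S6,
$$
\mathcal S_{p,k}\subseteq\bigcup_{G'\in\mathcal G_\delta:\,k(G')\le k}\mathcal A_{G'}(3).\tag{9}
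$$
Fix one such $G'$, and write $k':=k(G')$.

*Step 1: approximation by invariant densities.* For $f\in\mathcal A_{G'}$, define
$$
w(x):=\mathbf 1_{\{\|x\|\le R\}}\inf_{g'\in G'}f(g'x).
$$
This function is upper semi-continuous, log-concave and $G'$-invariant. Given $g'\in G'$, choose an orthogonal symmetry $g$ of $f$ with $\|g-g'\|_{\mathrm{op}}\le\delta$. Then $f(g'x)=f(g^{-1}g'x)$, and $\|g^{-1}g'x-x\|\le\delta R$ when $\|x\|\le R$. Hence $\underline f\le w\le f$, with $\underline f$ as in Lemma S5.

The density $f^*:=w/\int w$ thus belongs to $\mathcal F_p^{G'}$, and $\int(ff^*)^{1/2}\ge(\int w)^{1/2}\ge1-\epsilon^2/4$. So $d_{\mathrm H}(f,f^*)\le\epsilon$. By Lemma S1(i),
$$
2^{-8p}\,\mathbf 1_{B_p/9}\le f^*\le2^{8p+1}p^{p/2}\,\mathbf 1_{RB_p}.\tag{10}
$$

*Step 2: the moments after alignment.* Let $U$ be uniform on $B_p$. Let $T'$ be an alignment map for $G'$ followed by a linear bijection onto $\mathbb R^{k'}$, chosen so that $\mathbb E\{T'(U)T'(U)^\top\}=I$. We have $T'(U)=\|U\|\,T'(U/\|U\|)$, and the two factors are independent. Conditioning on $U/\|U\|$ gives, for any unit vector $a$,
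$$
\mathrm{Var}\{a^\top T'(U)\}\ge\frac{\mathrm{Var}\|U\|}{\mathbb E\|U\|^2}=\frac1{(p+1)^2}.
$$
Let $X^*\sim f^*$. By (10), homogeneity, and the formula $\mathrm{Var}\,V=\inf_s\mathbb E(V-s)^2$,
$$
\frac{2^{-8p}\lambda_p(B_p/9)}{81(p+1)^2}\le\mathrm{Var}\{a^\top T'(X^*)\}\le\mathbb E\bigl[\{a^\top T'(X^*)\}^2\bigr]\le2^{8p+1}p^{p/2}\lambda_p(RB_p)R^2.
$$
Now $p^{-p/2}\le\lambda_p(B_p)\le2^p$. By Corollary 2, the density of $T'(X^*)$ therefore lies in $\mathcal F_{k'}^{0,I}(\Gamma)$, where $\Gamma$ depends only on $p$ and $\epsilon$ and $\log\Gamma\lesssim p\log(ep/\epsilon)$.

*Step 3: counting.* By Lemmas S4 and S6, the aligned densities are covered by at most
$$
\exp\{C_k\Psi_k(\epsilon)+Ck^2p\log(ep/\epsilon)\}
$$
balls of radius $2\epsilon$. For each ball that contains an aligned density, choose one corresponding $f^*$. Alignment preserves distances, so these choices form a $5\epsilon$-net of $\mathcal A_{G'}$. Another application of Lemma S6, together with (9) and Lemma S7, yields
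$$
\log N(6\epsilon,\mathcal S_{p,k})\le C_k\Psi_k(\epsilon)+C(k^2p+p^2)\log(ep/\epsilon).
$$
If $k^2\le p$, this is the required bound. Otherwise, $k^2p\log(ep/\epsilon)\le k^4\log(ek^2/\epsilon)\lesssim_k\Psi_k(\epsilon)$, and the bound again follows. $\square$

## S4 Auxiliary lemmas

### S4.1 Auxiliary lemmas for Section 3

We begin with some standard facts about isotropic log-concave densities.

**Lemma S1.** *Let $X\sim f\in\mathcal F_d^{0,I}$.*

*(i) We have $f\ge2^{-8d}$ on $B_d/9$, and $f\le2^{8d}d^{d/2}$ everywhere.*

*(ii) There exist $a,b>0$, depending only on $d$, such that $f(x)\le e^{b-a\|x\|}$ for all $x$.*

*(iii) For unit vectors $\theta$, we have $\mathbb E(\theta^\top X)^4\le C$. If $g\in\mathcal F_d$ and $\eta:=d_{\mathrm H}(f,g)\le1/12$, then $\|\mu_g\|\vee\|\Sigma_g-I\|_{\mathrm{op}}\le C\eta^{1/2}$.*

**Proof.** Part (i) is from Lovász and Vempala (2007, Theorem 5.14), and part (ii) is from Kim and Samworth (2016, Theorem 2).

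For (iii), couple $X$ with $X'\sim g$ so that $\mathbb P(X\ne X')\le\eta$. Put $V:=\theta^\top X$ and $V':=\theta^\top X'$. By Chebyshev's inequality, each lies in $[-2,2]$ with probability at least $2/3$. The lemma of Borell (1974) then shows that each exceeds $2t$ in absolute value with probability at most $2^{-t/2}$, for $t\ge1$. Their fourth moments are therefore bounded by a universal constant. By Cauchy–Schwarz, $|\mathbb E(V')^j-\mathbb EV^j|\lesssim\eta^{1/2}$ for $j=1,2$. $\square$

The next lemma uses three published or publicly available results.

* **(E1)** For $k\le3$, there is $\zeta_k\in(0,1)$ such that the class $\{h\in\mathcal F_k:\|\mu_h\|\le1,\ \|\Sigma_h-I\|_{\mathrm{op}}\le\zeta_k\}$ has Hellinger bracketing entropy at most $C\Psi_k(\epsilon)$ for $\epsilon\in(0,1]$ (Kim and Samworth, 2016, Theorem 4).

* **(E2)** There are universal constants $c_1,c_2,c_3>0$ with the following property (Wong and Shen, 1995, Theorem 1). Suppose that a class $\mathcal B$ has Hellinger bracketing entropy $H_{[]}$, and that $\int_{\epsilon^2/2^8}^{\sqrt2\epsilon}H_{[]}^{1/2}(c_1v)\,dv\le c_2n^{1/2}\epsilon^2$. For a sample of size $n$ from $h_0$, the outer probability that some $h\in\mathcal B$ with $d_{\mathrm H}(h,h_0)\ge\epsilon$ has likelihood at least that of $h_0$ is at most $4e^{-c_3n\epsilon^2}$.

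* **(E3)** Let $P$ be log-concave on $\mathbb R^k$ with $k\ge4$, and let $\mathbb P_n$ be the empirical distribution of a sample of size $n$. Then $\Delta:=\sup_{K\text{ convex}}|\mathbb P_n(K)-P(K)|$ satisfies $\mathbb E\Delta\le C_kn^{-2/(k+1)}$ (Kur, Dagan and Rakhlin, 2019, Corollary 1).

**Lemma S2.** *Let $Y_1,\ldots,Y_n\stackrel{\mathrm{iid}}\sim h_0\in\mathcal F_k$, and let*
$$
\mathcal L:=\Bigl\{h\in\mathcal F_k:\prod_ih(Y_i)\ge\prod_ih_0(Y_i)\Bigr\}.
$$
*Any estimator $\hat h$ that almost surely belongs to $\mathcal L$ satisfies $\mathbb E\,d_{\mathrm H}^2(\hat h,h_0)\le C_k\bar r_k(n)$.*

**Proof.** By affine invariance, assume that $h_0\in\mathcal F_k^{0,I}$. Set $\zeta_k:=1/2$ for $k\ge4$. By Lemma S1(iii), there is $\eta\in(0,1)$, depending only on $k$, such that every member of $\mathcal B:=\{h\in\mathcal F_k:d_{\mathrm H}(h,h_0)\le\eta\}$ satisfies $\|\mu_h\|\le1$ and $\|\Sigma_h-I\|_{\mathrm{op}}\le\zeta_k$.

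We first localise to $\mathcal B$, by a variant of the convexity argument for $M$-estimators (van de Geer, 2002). Let $K_0$ and $\hat K$ be the closed supports of $h_0$ and $\hat h$. Almost surely, every $Y_i$ lies in $\hat K\cap\mathrm{int}K_0$. Both supports are convex with non-empty interior, so their intersection has positive measure. Consider the functions
$$
h_0\mathbf 1_{\hat K+sB_k},\qquad h_0^{1-t}\hat h^{\,t},\qquad\hat h\mathbf 1_{K_0+sB_k},\qquad s\in[0,\infty],\ t\in(0,1).
$$
Each is upper semi-continuous and log-concave, and has integral in $(0,1]$. The product of its values at the data is at least $\prod_ih_0(Y_i)$. After normalisation, each therefore belongs to $\mathcal L$.

Boundaries of convex sets are null. Hence, by dominated convergence, the three families join to form a $d_{\mathrm H}$-continuous path in $\mathcal L$ from $h_0$ to $\hat h$. Consequently, there is $h\in\mathcal L\cap\mathcal B$ with
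$$
d_{\mathrm H}^2(h,h_0)=W:=\eta^2\wedge d_{\mathrm H}^2(\hat h,h_0).
$$
Since $d_{\mathrm H}^2(\hat h,h_0)\le2W/\eta^2$, it suffices to bound $\mathbb EW$.

For $k\le3$, (E1) shows that the condition in (E2) holds with $\epsilon^2=C\bar r_k(n)$ for a large enough $C$. Indeed, the integral is bounded by a constant multiple of $\epsilon^{3/4}$, $\epsilon^{1/2}\log^{3/4}(en)$ and $\log(en)$ for $k=1,2,3$ respectively. So $\mathbb EW\le\epsilon^2+4e^{-c_3n\epsilon^2}\lesssim\bar r_k(n)$.

For $k\ge4$, we use the level-set argument of Carpenter et al. (2018) and Kur, Dagan and Rakhlin (2019). By Lemma S1(i), all members of $\mathcal B$ are bounded by some $A\ge1$ depending only on $k$. Let $\tau:=n^{-4}$. For $g\in\mathcal B$,
$$
\log(g\vee\tau)=\log\tau+\int_{\log\tau}^{\log A}\mathbf 1_{\{g\ge e^t\}}\,dt.
$$
The empirical and population means of this function thus differ by at most $\Delta\log(A/\tau)$. On the event $\{\min_ih_0(Y_i)\ge\tau\}$, the inequality $\log x\le2(x^{1/2}-1)$ gives
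$$
\begin{aligned}
0\le\int\log\frac{h\vee\tau}{h_0\vee\tau}\,d\mathbb P_n&\le\int h_0\log\frac{h\vee\tau}{h_0}+2\Delta\log\frac A\tau\\
&\le-W+2\tau^{1/2}\int h_0^{1/2}+2\Delta\log\frac A\tau.
\end{aligned}
$$
The complementary event has probability at most $n\tau^{1/2}\int h_0^{1/2}$, and $\int h_0^{1/2}\le C_k$ by Lemma S1(ii). The result now follows from (E3). $\square$

The following form of Assouad's lemma allows for normalising constants.

**Lemma S3.** *Let $q$ be a density, let $A_1,\ldots,A_m$ be disjoint Borel sets, and let $\rho:\bigcup_jA_j\to[0,1]$ be Borel. For $\omega\in\{0,1\}^m$, let $q_\omega$ equal $q\rho$ on $\bigcup_{j:\omega_j=1}A_j$ and $q$ elsewhere. Write $z_\omega:=\int q_\omega$, $f_\omega:=q_\omega/z_\omega$,*
$$
a_j:=\inf_{s\ge1/2}\int_{A_j}q\,(s-\rho^{1/2})^2\qquad\text{and}\qquad b_j:=\int_{A_j}q\,(1-\rho^{1/2})^2.
$$
*If $\min_\omega z_\omega\ge1/2$ and $\max_jb_j\le1/(32n)$, then every estimator based on $n$ observations satisfies*
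$$
\max_\omega\mathbb E_\omega d_{\mathrm H}^2(\tilde f_n,f_\omega)\ge\frac18\sum_{j=1}^ma_j.
$$

**Proof.** Suppose that $\omega$ and $\omega'$ differ only in that $\omega_j=0$ and $\omega'_j=1$. Then
$$
\int_{A_j}(f_\omega^{1/2}-f_{\omega'}^{1/2})^2=\frac1{z_{\omega'}}\int_{A_j}q\bigl\{(z_{\omega'}/z_\omega)^{1/2}-\rho^{1/2}\bigr\}^2\ge a_j.
$$
In any normed space, $\|x/\|x\|-y/\|y\|\|\le2\|x-y\|/\|x\|$. Hence $d_{\mathrm H}^2(f_\omega,f_{\omega'})\le8b_j\le1/(4n)$, and the two product measures are within total variation distance $1/2$.

Let $\ell_j(\omega):=\int_{A_j}(\tilde f_n^{1/2}-f_\omega^{1/2})^2$. We have $\ell_j(\omega)+\ell_j(\omega')\ge a_j/2$, and so $\mathbb E_\omega\ell_j(\omega)+\mathbb E_{\omega'}\ell_j(\omega')\ge a_j/4$. Average over $\omega$ and sum over $j$. $\square$

### S4.2 Auxiliary lemmas for Section 4

For $k\ge4$, the next bound appears with additional logarithmic factors in Kur, Dagan and Rakhlin (2019). We derive the form that we need from known entropy bounds, using a decomposition into levels similar to that of Kim and Samworth (2016).

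**Lemma S4.** *For $\epsilon\in(0,1]$, we have $\log N(\epsilon,\mathcal F_k^{0,I})\le C_k\Psi_k(\epsilon)$.*

**Proof.** For $k\le3$, this follows from (E1). Let $k\ge4$. Let $\mathcal C$ be the class of functions $\psi\mathbf 1_K$, where $K\subseteq B_k$ is compact and convex and $\psi:K\to[0,1]$ is concave.

By Bronshtein's theorem in bracketing form (van der Vaart and Wellner, 1996, Corollary 2.7.9), there is a family of at most $\exp(C_k\epsilon^{-(k-1)})$ compact convex sets such that each $K$ contains a member $K'$ with $\lambda_k(K\setminus K')\le\epsilon^2$. For every compact convex $K'\subseteq B_k$ and $\epsilon<1$, the concave functions from $K'$ to $[0,1]$ have $L_2$-entropy at most $C_k\epsilon^{-(k-1)}$ (Gao and Wellner, 2017, Theorem 1.5). So $\mathcal C$ has $L_2$-entropy at most $C_k\epsilon^{-(k-1)}$. This extends to all $\epsilon>0$, because the zero function covers $\mathcal C$ once $\epsilon^2\ge\lambda_k(B_k)$.

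By Lemma S1(ii), any $f\in\mathcal F_k^{0,I}$ equals $e^{b-V}$ for a lower semi-continuous convex $V$ with $V(x)\ge a\|x\|$. Let $\psi_j:=1\wedge(j+1-V)_+$. Telescoping gives
$$
f^{1/2}=e^{b/2}\sum_{j=0}^\infty e^{-(j+1)/2}\bigl(e^{\psi_j/2}-1\bigr).
$$
Each $\psi_j$ is a member of $\mathcal C$ dilated by the factor $(j+1)/a$. Approximate it in $L_2$ to within $c_k\epsilon e^{j/4}$ by an element of a net of $[0,1]$-valued functions. For small enough $c_k$, this approximates $f^{1/2}$ to within $\epsilon/2$. The logarithm of the number of approximants is at most
$$
C_k\sum_{j=0}^\infty\Bigl\{\frac{(j+1)^{k/2}e^{-j/4}}\epsilon\Bigr\}^{k-1}\lesssim_k\epsilon^{-(k-1)}.
$$
Choosing a member of $\mathcal F_k^{0,I}$ from each occupied ball completes the proof. $\square$

**Lemma S5.** *Let $f\in\mathcal F_d^{0,I}$ and $\epsilon\in(0,1]$. Set $R:=4d^{1/2}/\epsilon$, $\delta:=\{\epsilon/(20d)\}^3$ and*
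$$
\underline f(x):=\mathbf 1_{\{\|x\|\le R\}}\inf_{\|y\|\le2\delta R}f(x+y).
$$
*Then $\int\underline f\ge1-\epsilon^2/4$.*

**Proof.** Let $t:=18\delta R\le\epsilon^2/(100d^2)$. If $\|y\|\le2\delta R$, then $\|y/t\|\le1/9$. By log-concavity and both bounds in Lemma S1(i),
$$
f(x+y)\ge f\Bigl(\frac x{1-t}\Bigr)^{1-t}f\Bigl(\frac yt\Bigr)^t\ge\bigl(2^{-16d}d^{-d/2}\bigr)^tf\Bigl(\frac x{1-t}\Bigr)\ge e^{-12d^2t}f\Bigl(\frac x{1-t}\Bigr).
$$
Integrating and using Markov's inequality,
$$
\int\underline f\ge e^{-12d^2t}(1-t)^d\Bigl(1-\frac d{R^2}\Bigr)\ge1-13d^2t-\frac{\epsilon^2}{16}\ge1-\frac{\epsilon^2}4.\qquad\square
$$

**Lemma S6.** *For $\mathcal A\subseteq\mathcal F_d^{0,I}$ and $\Gamma\ge1$, let $\mathcal A(\Gamma)$ be the set of densities of $AX+b$, where $X\sim f\in\mathcal A$ and $\|A\|_{\mathrm{op}},\|A^{-1}\|_{\mathrm{op}},\|b\|\le\Gamma$. For $\epsilon\in(0,1]$ and $\epsilon'>0$,*
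$$
\log N\bigl(\epsilon+\epsilon',\mathcal A(\Gamma)\bigr)\le\log N(\epsilon',\mathcal A)+Cd^2\log(ed\Gamma/\epsilon).
$$

**Proof.** Take $\delta$ from Lemma S5. The set of admissible pairs $(A,b)$ contains a $(\delta/\Gamma)$-net, for the norm $\|A\|_{\mathrm{op}}\vee\|b\|$, with at most $(3\Gamma^2/\delta)^{d^2+d}$ elements. Given $(A,b)$, let $(A',b')$ be a nearest element of this net. Put $\tilde A:=A^{-1}A'$ and $\tilde b:=A^{-1}(b'-b)$, so that $\|\tilde A-I\|_{\mathrm{op}}\vee\|\tilde b\|\le\delta$.

By affine invariance, the Hellinger distance between the laws of $AX+b$ and $A'X+b'$ equals $d_{\mathrm H}(f,g)$, where $g(x):=|\det\tilde A|f(\tilde Ax+\tilde b)$. Both $f$ and $g$ are at least $(1-d\delta)\underline f$. Hence $\int(fg)^{1/2}\ge1-\epsilon^2/2$, which means that $d_{\mathrm H}(f,g)\le\epsilon$. The images of an $\epsilon'$-net of $\mathcal A$ under the maps $x\mapsto A'x+b'$ therefore give the required cover. $\square$

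We call a subgroup of $G'$ *$\delta$-dense* if every element of $G'$ is within operator norm distance $\delta$ of it. The structural facts about compact Lie groups used below are standard; see Bröcker and tom Dieck (1985).

**Lemma S7.** *For $\delta\in(0,1]$, there is a family $\mathcal G_\delta$ of closed subgroups of $O(p)$, with $\log|\mathcal G_\delta|\le Cp^2\log(ep/\delta)$, that has the following property. The identity component of any closed subgroup of $O(p)$ is conjugate in $O(p)$ to a $\delta$-dense subgroup of some $G'\in\mathcal G_\delta$.*

**Proof.** A compact connected Lie group equals $KS$, where $S$ is its closed, connected, semisimple commutator subgroup and the torus $K$ is the identity component of its centre. Either factor may be trivial.

*The semisimple factor.* The group $S$ is determined by its Lie algebra, viewed as a subalgebra of $\mathfrak{so}(p)$. As an abstract compact Lie algebra, this is determined by a Cartan matrix of size at most $p$, whose entries take at most five values. Its representation on $\mathbb C^p$ is determined by at most $p$ highest weights. In the basis of fundamental weights, their coordinates lie in $\{0,\ldots,p-1\}$, since a coordinate $j$ produces an $\mathfrak{sl}_2$-submodule of dimension $j+1$.

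Orthogonal representations with isomorphic complexifications are isomorphic over $\mathbb R$, and hence orthogonally equivalent by polar decomposition. So there are at most $(p+1)5^{p^2}(p^p+1)^p\le(ep)^{Cp^2}$ conjugacy classes of groups $S$. Fix a representative of each.

*The torus factor.* For each representative $S$, fix a maximal torus $\mathbb T$ of its centraliser in $O(p)$. After conjugating within this centraliser, we may assume that $K\subseteq\mathbb T$.

The weight spaces of $\mathbb T$ in $\mathbb C^p$ with non-trivial weights form conjugate pairs $W_j,\overline W_j$ for $j\in[m]$, where $m\le p/2$. All weight spaces are $S$-invariant. For $\theta\in(\mathbb R/\mathbb Z)^m$, let $t_\theta\in O(p)$ act as $e^{2\pi i\theta_j}$ on $W_j$, as $e^{-2\pi i\theta_j}$ on $\overline W_j$, and as the identity on the fixed space of $\mathbb T$. These maps form a torus that contains $\mathbb T$ and commutes with $S$, so it equals $\mathbb T$. We identify $\mathbb T$ with $(\mathbb R/\mathbb Z)^m$. Then $\|t_\theta-t_{\theta'}\|_{\mathrm{op}}\le2\pi\max_j|\theta_j-\theta'_j|$, with distances taken modulo 1.

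Let $L:=\lceil64p^2/\delta^4\rceil$. Let $\Lambda$ be the set of $a\in\{-L,\ldots,L\}^m$ such that $a^\top\theta=0$ modulo 1 for all $\theta\in K$. Define $K'$ to be the identity component of
$$
\{\theta\in\mathbb T:a^\top\theta=0\text{ modulo 1 for all }a\in\Lambda\}.
$$
Then $K\subseteq K'$. The torus $K'$ is determined by the real span of $\Lambda$, so there are at most $(2L+1)^{m^2}$ possibilities for it.

We claim that $K$ is $\delta$-dense in $K'$. The function $F(\theta):=\prod_j\cos^{2L}(\pi\theta_j)$ has non-negative Fourier coefficients $\hat F(a)$, supported on $\{-L,\ldots,L\}^m$, and $\hat F(0)\ge(2L+1)^{-m}$. For $\theta\in K'$, integration against the Haar probability measure of $K$ gives
$$
\int_KF(\theta-z)\,dz=\sum_{a\in\Lambda}\hat F(a)\ge(2L+1)^{-m}.
$$
Suppose that $\max_j|\theta_j-z_j|>\delta/(2\pi)$ for every $z\in K$. The left-hand side is then at most $\cos^{2L}(\delta/2)\le e^{-L\delta^2/4}$. This is impossible, because $L\delta^2/4\ge2pL^{1/2}>m\log(2L+1)$. The claim follows.

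Hence $KS$ is $\delta$-dense in the compact group $K'S$. We take $\mathcal G_\delta$ to be the family of all groups $K'S$ obtained in this way. $\square$

## References

Araki, H. and Yamagami, S. (1981). An inequality for Hilbert–Schmidt norm. *Comm. Math. Phys.* **81**, 89–96.

Birgé, L. (2006). Model selection via testing: an alternative to (penalized) maximum likelihood estimators. *Ann. Inst. H. Poincaré Probab. Statist.* **42**, 273–325.

Borell, C. (1974). Convex measures on locally convex spaces. *Ark. Mat.* **12**, 239–252.

Bredon, G. E. (1972). *Introduction to Compact Transformation Groups*. Academic Press.

Bröcker, T. and tom Dieck, T. (1985). *Representations of Compact Lie Groups*. Springer.

Carpenter, T., Diakonikolas, I., Sidiropoulos, A. and Stewart, A. (2018). Near-optimal sample complexity bounds for maximum likelihood estimation of multivariate log-concave densities. *Proc. COLT*.

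Chen, Z., Katsoulakis, M. A., Rey-Bellet, L. and Zhu, W. (2023). Sample complexity of probability divergences under group symmetry. arXiv:2302.01915.

Christie, L. G. and Aston, J. A. D. (2024). Symmetry: a general structure in nonparametric regression. arXiv:2404.12943.

Cule, M., Samworth, R. and Stewart, M. (2010). Maximum likelihood estimation of a multi-dimensional log-concave density. *J. Roy. Statist. Soc. Ser. B* **72**, 545–607.

Dell'Antonio, G. and Zwanziger, D. (1991). Every gauge orbit passes inside the Gribov horizon. *Comm. Math. Phys.* **138**, 291–299.

Devroye, L., Mehrabian, A. and Reddad, T. (2020). The minimax learning rates of normal and Ising undirected graphical models. *Electron. J. Stat.* **14**, 2338–2361.

Dümbgen, L., Samworth, R. and Schuhmacher, D. (2011). Approximation by log-concave distributions, with applications to regression. *Ann. Statist.* **39**, 702–730.

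Gao, F. and Wellner, J. A. (2017). Entropy of convex functions on $\mathbb R^d$. *Constr. Approx.* **46**, 565–592.

Grenander, U. (1956). On the theory of mortality measurement, Part II. *Skand. Aktuarietidskr.* **39**, 125–153.

Kim, A. K. H. and Samworth, R. J. (2016). Global rates of convergence in log-concave density estimation. *Ann. Statist.* **44**, 2756–2779.

Kur, G., Dagan, Y. and Rakhlin, A. (2019). Optimality of maximum likelihood for log-concave density estimation and bounded convex regression. arXiv:1903.05315.

Lovász, L. and Vempala, S. (2007). The geometry of logconcave functions and sampling algorithms. *Random Structures Algorithms* **30**, 307–358.

Mirsky, L. (1960). Symmetric gauge functions and unitarily invariant norms. *Quart. J. Math.* **11**, 50–59.

Qaddura, Y. (2024). A max filtering local stability theorem with application to weighted phase retrieval and cryo-EM. arXiv:2403.14042.

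Samworth, R. J. and Yuan, M. (2012). Independent component analysis via nonparametric maximum likelihood estimation. *Ann. Statist.* **40**, 2973–3002.

Tahmasebi, B. and Jegelka, S. (2023). Sample complexity bounds for estimating probability divergences under invariances. arXiv:2311.02868.

van de Geer, S. (2002). M-estimation using penalties or sieves. *J. Statist. Plann. Inference* **108**, 55–69.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.

Wijsman, R. A. (1990). *Invariant Measures on Groups and Their Use in Statistics*. Institute of Mathematical Statistics.

Wong, W. H. and Shen, X. (1995). Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. *Ann. Statist.* **23**, 339–362.

Xu, M. and Samworth, R. J. (2021). High-dimensional nonparametric density estimation via symmetry and shape constraints. *Ann. Statist.* **49**, 650–672. arXiv:1903.06092.
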